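\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_{\gg 0}}
\newcommand{\Rnn}{\mathbb{R}^n_{\geq 0}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\der}{\mathrm{D}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the Banaji--Pantea criteria for injectivity and
multistationarity in reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
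Banaji and Pantea showed that two conditions on the Jacobian matrices of a
chemical reaction network, concordance and accordance, decide the injectivity
of the network and of its fully open extension. They also showed when failure
of these conditions produces multiple positive equilibria. The aim of this
paper is to give a short, self-contained proof of their whole theorem.
Injectivity, up to the boundary of the orthant, follows from the one-variable
mean value theorem. All the converses follow from one formula for a power law
with prescribed values at two points. The Gale--Nikaido theorem, invariance of
domain and compound matrices are not used, and the conclusions are slightly
stronger than the original ones. The companion results for fixed exponents,
including mass action, are derived from the same lemmas.
\end{abstract}

\section{Introduction}

A \textbf{chemical reaction network (CRN)}, together with a class of rate
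functions, determines a family of vector fields. A theme of the subject since
Horn and Jackson \cite{HJ} is that properties of the whole family can
sometimes be read off from the network. We consider two questions of this
kind:
\begin{enumerate}
\item[Q1.] When is every vector field in the family injective?
\item[Q2.] If one of them is not, must one of them have several equilibria?
\end{enumerate}
Either question can be asked on the stoichiometry classes of the network, or
for its fully open extension, in which every species flows in and out. Answers
to (Q1) for various kinetics appear in \cite{CF,BDB,FW,SF,WF,MFR,FMR}.

For general monotone kinetics, both questions are answered in both settings by
the central result of Banaji and Pantea \cite[Theorem~3]{BP}. Injectivity is
equivalent to nonsingularity of all the relevant Jacobian matrices, and it then
extends, wholly or partly, to the boundary of the orthant. If some Jacobian
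matrix is singular, and positive equilibria are possible at all, then two
positive equilibria occur for power-law rates which are $C^1$ up to the
boundary. See \cite{SV} for a recent application.

The proof in \cite{BP} is the only proof of the full statement known to us. It
passes through a theory of signs of minors and a separate theorem on power-law
functions, and it calls on the Gale--Nikaido theorem \cite{GN} and invariance
of domain. Our goal is to do without all of these. We work throughout with the
equation
\begin{equation}\label{secant}
v(y)-v(x)=V(y-x),
\end{equation}
where $v$ is the vector of reaction rates and $V$ is a matrix with the signs
allowed for its derivative. Given $v$, the mean value theorem supplies $V$.
Given $V$, an explicit formula supplies a power law $v$. The remaining
difficulties are handled by \emph{translating the pair $x,y$}, which does not
change $y-x$. A small translation moves the pair off the boundary. A large one
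makes the exponents at least $1$ and the inflows positive.

Section~\ref{secback} contains notation and two elementary algebraic facts.
Section~\ref{secinj} treats (\ref{secant}) without reference to chemistry. In
Section~\ref{secCRN} we prove \cite[Theorem~3]{BP} as Theorem~\ref{main}, and
then its fixed-exponent counterparts \cite[Theorems~2 and~5]{BP} as
Theorem~\ref{fixed}. Section~\ref{secex} gives two examples, and
Section~\ref{secconc} compares the proof with the original. Earlier work is
credited in remarks following the results; none of it is assumed in the
proofs.

\section{Background material}\label{secback}

\subsection{Notation and basic definitions}

We mostly keep the notation of \cite{BP}.

\begin{notation}[Vectors and orthants]
We write $x\geq 0$ or $x\gg 0$ if all entries of $x$ are nonnegative or
positive, respectively, and $\one$ for a vector of ones. The letter $U$ always
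stands for one of the orthants $\Rp$ and $\Rnn$. Points $x,y\geq 0$
\emph{share a facet} if $x_i=y_i=0$ for some $i$. If they do not, then
$x+t(y-x)\gg 0$ for $0<t<1$.
\end{notation}

\begin{notation}[Matrices]
$\cD_n$ is the set of $n\times n$ diagonal matrices with positive diagonal.
$A[\alpha|\beta]$ is the minor of $A$ with rows $\alpha$ and columns $\beta$.
The principal submatrix on $\alpha$ is $A(\alpha)$ and its determinant is
$A[\alpha]$, with $A[\emptyset]=1$. A square matrix is a \emph{$P_0$-matrix}
if $A[\alpha]\geq 0$ for every $\alpha$.
\end{notation}

\begin{defn}[Matrix-pattern, qualitative class, semiclass]
A \emph{matrix-pattern} is a set of matrices obtained by requiring each entry,
independently of the others, to be positive, negative, zero or arbitrary. The
\emph{qualitative class} $\cQ(M)$ of $M\in\R^{m\times n}$ is the pattern of
matrices whose entries have the same signs as those of $M$. The
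\emph{semiclass} of $M$ is
$\cQ'(M)=\{D_1MD_2: D_1\in\cD_m,\ D_2\in\cD_n\}$.
\end{defn}

\begin{defn}[$\Gamma$-nonsingular]
Let $0\neq\Gamma\in\R^{n\times m}$. A set $\cV\subseteq\R^{m\times n}$ is
\emph{$\Gamma$-nonsingular} if $\Gamma V\sigma\neq 0$ for all $V\in\cV$ and
$0\neq\sigma\in\im\Gamma$. This says that
$\rank(\Gamma V\Gamma)=\rank\Gamma$ for all $V\in\cV$. It also says that the
\emph{reduced determinant} $\det_\Gamma(\Gamma V)$, the determinant of
$\Gamma V$ acting on $\im\Gamma$, is nonzero for all $V\in\cV$.
\end{defn}

\subsection{Multiaffine polynomials and $P_0$-matrices}

The next two facts are classical; for the second see, for example, \cite{SW}.

\begin{lemma}\label{multi}
Let $p(t)=\sum_{I\subseteq\{1,\ldots,k\}}c_I\prod_{i\in I}t_i$. The sign of
each nonzero coefficient is attained by $p$ on $\R^k_{\gg0}$. Hence $p$ has no
zero there if and only if it has a nonzero coefficient and all its nonzero
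coefficients have the same sign.
\end{lemma}
\begin{proof}
Suppose $c_I\neq0$. Put $t_i=s$ for $i\in I$ and $t_i=1/s$ otherwise. The term
indexed by $I$ is $c_Is^{|I|}$. Every other term has a smaller power of $s$, so
this term dominates for large $s$. The second claim follows because
$\R^k_{\gg 0}$ is connected.
\end{proof}

\begin{lemma}\label{P0}
$A\in\R^{n\times n}$ is a $P_0$-matrix if and only if $A+D$ is nonsingular for
all $D\in\cD_n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{multi} to
$\det(A+D)=\sum_\alpha A[\alpha]\prod_{i\notin\alpha}D_{ii}$, which has the
coefficient $A[\emptyset]=1$.
\end{proof}

\section{Injectivity results}\label{secinj}

\subsection{General functions}

\begin{lemma}[From a function to a matrix]\label{mvt}
Let $\cV$ be a matrix-pattern. Let $v\colon U\to\R^m$ be continuous, and
differentiable on $\Rp$ with $\der v\in\cV$ there. If $x,y\in U$ share no
facet, then \textup{(\ref{secant})} holds for some $V\in\cV$.
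\end{lemma}
\begin{proof}
For each $j$, the mean value theorem for $t\mapsto v_j(x+t(y-x))$ on $[0,1]$
gives a point $\xi^j\gg0$ with $v_j(y)-v_j(x)=\der v_j(\xi^j)(y-x)$. Take
$\der v_j(\xi^j)$ as the $j$th row of $V$. A pattern constrains the rows
independently, so $V\in\cV$.
\end{proof}

\begin{defn}[Outflow]\label{defout}
An \emph{outflow} is a function $q\colon U\to\R^n$ such that each $q_i$ is a
strictly increasing function of $x_i$ alone.
\end{defn}

The functions allowed in \cite{BP} are continuous on $U$ and have
$\der q\in\cD_n$ on $\Rp$. They are outflows on $\Rp$, and hence on $U$ by
continuity.

\begin{lemma}[Injectivity in the presence of outflows]\label{open}
Let $\Gamma\in\R^{n\times m}$ and let $v\colon U\to\R^m$ be continuous. Suppose
that for each pair $x,y\gg0$, \textup{(\ref{secant})} holds for some $V$ such
that $-\Gamma V$ is a $P_0$-matrix. Then $\Gamma v-q$ is injective on $U$ for
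every outflow $q$.
\end{lemma}
\begin{proof}
Suppose distinct $x,y\in U$ have the same image. Put $\sigma=y-x$ and
$\alpha=\{i:\sigma_i\neq0\}$. Since $\Gamma(v(y)-v(x))=q(y)-q(x)$,
\[
\sigma_i\,\big(\Gamma(v(y)-v(x))\big)_i>0\qquad(i\in\alpha).
\]
For small $\varepsilon>0$, adding $\varepsilon\one$ to both points preserves
$\sigma$ and these strict inequalities. The new points are positive, so there
is a $V$ such that $A=-\Gamma V$ is a $P_0$-matrix and
$d_i=(\Gamma V\sigma)_i/\sigma_i>0$ for $i\in\alpha$. As $\sigma$ vanishes
outside $\alpha$, the nonzero vector $(\sigma_i)_{i\in\alpha}$ lies in the
kernel of $A(\alpha)+\mathrm{diag}(d_i)$. This contradicts Lemma~\ref{P0},
because $A(\alpha)$ is a $P_0$-matrix.
\end{proof}

\begin{remark}[Related results]
Deducing injectivity from (\ref{secant}) is an old idea \cite{Coomes,Gouze}.
It is used in \cite[Theorem~1]{BP}, with $V$ an integral of $\der v$, and is
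developed systematically by Feliu, M\"uller and Regensburger \cite{FMR}. We use
the equally classical row-by-row form because it needs only continuity at the
endpoints. Lemma~\ref{open} is in the spirit of the $P_0$-functions of Mor\'e
and Rheinboldt \cite{MR}. It is much easier than the Gale--Nikaido theorem
because its hypothesis concerns $V$, and not only the derivatives of one
function. For a CRN this stronger hypothesis holds automatically, since the
$P_0$ condition is imposed on an entire pattern.
\end{remark}

\subsection{Power-law functions}

\begin{defn}[Power law]
A \emph{power law} with exponents $M\in\R^{m\times n}$ is a function
$v(u)=Eu^M$, where $E\in\cD_m$ and $(u^M)_j=\prod_iu_i^{M_{ji}}$. It is defined
on $\Rp$. If $M\geq0$ it is continuous on $\Rnn$, with $0^0=1$.
\end{defn}

If every nonzero exponent is at least $1$, then $v$ extends to a $C^1$ function
on $\R^n$: replace each factor $t^\mu$, $\mu\geq1$, by
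$\mathrm{sign}(t)|t|^\mu$. Note also that, given $M$ and vectors $x,a\gg0$, we
can always choose $E$ so that $v(x)=a$.

\begin{notation}[Logarithmic mean]
For $s,t>0$ let $\ell(s,t)=(t-s)/(\ln t-\ln s)$, with $\ell(s,s)=s$. By the
mean value theorem, $\ell(s,t)$ lies between $s$ and $t$. For positive vectors
$x,y$, let $L(x,y)$ be the diagonal matrix with entries $\ell(x_i,y_i)$. Taking
logarithms entrywise, we have $y-x=L(x,y)(\ln y-\ln x)$.
\end{notation}

Let $x,y,a,b\gg0$, and let $v$ be the power law with exponents $M$ and
$v(x)=a$. Then $v(y)=b$ if and only if $\ln b-\ln a=M(\ln y-\ln x)$. In other
words,
\begin{equation}\label{key}
v(y)=b\quad\Longleftrightarrow\quad b-a=L(a,b)\,M\,L(x,y)^{-1}(y-x).
\end{equation}

\begin{lemma}[From a matrix to a power law]\label{interp}
Let $0\leq V\in\R^{m\times n}$ and $\sigma\in\R^n$, and suppose $a\gg0$ and
$b=a+V\sigma\gg0$. Put $x=T\one$ and $y=x+\sigma$. For all sufficiently large
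$T$ we have $x,y\gg0$, and there is a power law $v$ with $v(x)=a$ and $v(y)=b$
whose exponent matrix lies in $\cQ(V)$ and has all nonzero entries at least
$1$.
\end{lemma}
\begin{proof}
For $T>\max_i|\sigma_i|$, set
\begin{equation}\label{formula}
M_{ji}=V_{ji}\,\frac{\ell(x_i,y_i)}{\ell(a_j,b_j)},\qquad
v_j(u)=a_j\prod_i\left(\frac{u_i}{x_i}\right)^{M_{ji}}.
\end{equation}
Then $M\in\cQ(V)$ and $v(x)=a$, while $v(y)=b$ by (\ref{key}). Since
$\ell(x_i,y_i)\geq T-|\sigma_i|$ and $a,b$ do not depend on $T$, the nonzero
entries of $M$ exceed $1$ for large $T$.
\end{proof}

The next lemma reads (\ref{key}) with $M$ fixed. It is not needed for
Theorem~\ref{main}.

\begin{lemma}[Fixed exponents]\label{semi}
Let $M\in\R^{m\times n}$.
\begin{enumerate}
\item[\textup{(i)}] If $v$ is a power law with exponents $M$ and $x,y\gg0$,
then \textup{(\ref{secant})} holds for some $V\in\cQ'(M)$. When $M\geq0$, the
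same is true for all $x,y\geq0$ with $v(x)+v(y)\gg0$.
\item[\textup{(ii)}] Given $V=D_1MD_2\in\cQ'(M)$ and $\sigma\in\R^n$, there are
$x,y\gg0$ with $y-x=\sigma$ and a power law $v$ with exponents $M$ satisfying
\textup{(\ref{secant})}. They can be chosen so that $x\to D_2^{-1}\one$ and
$v(x)\to D_1\one$ as $\sigma\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim is (\ref{key}) with $a=v(x)$ and $b=v(y)$. For the second,
obtain $x',y'\gg0$ by replacing the zero entries of $x,y$ with a small
$\varepsilon>0$. Then $y'-x'$ has the same signs as $y-x$. Also $v(y')-v(x')$
has the same signs as $v(y)-v(x)$. For nonzero entries this is continuity. If
instead $v_j(x)=v_j(y)$, then both values are positive, so $v_j$ involves none
of the altered coordinates. Vectors with the same signs differ by a positive
diagonal factor, so the claim for $x,y$ follows from that for $x',y'$.

(ii) The difference $\delta\in\R$ and logarithmic mean $\lambda>0$ of two
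positive numbers $s$ and $s+\delta$ can be prescribed: take
$s=\delta/(e^{\delta/\lambda}-1)$, or $s=\lambda$ if $\delta=0$. Here
$s\to\lambda$ as $\delta\to0$. So we may choose $x,y,a,b\gg0$ with
\[
y-x=\sigma,\quad L(x,y)=D_2^{-1},\qquad b-a=V\sigma,\quad L(a,b)=D_1.
\]
By (\ref{key}), the power law with exponents $M$ and $v(x)=a$ has $v(y)=b$.
\end{proof}

\begin{remark}[Results related to Lemmas~\ref{interp} and~\ref{semi}]
The closest precursor of (\ref{formula}) is in the proof of
\cite[Theorem~3]{BP}. The exponents there also come from a diagonal rescaling,
whose factors amount to logarithmic means with $x=\one$. Our changes are to
leave $x$ free and to apply the formula directly to a singular Jacobian matrix.
The case $y=x$ of (\ref{formula}) is the formula by which Vassena and Stadler
\cite{VS} prescribe the derivative of a power law. Lemma~\ref{semi} is
essentially known. For positive points see \cite{CF},
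\cite[Lemmas~2.3 and~2.4]{MFR} and \cite[Section~3.2]{FMR}; the choice of $s$
is traced in \cite{MFR} to Feinberg \cite{Feinberg}. The boundary argument in
(i) is taken from \cite{BP}, which follows \cite{FW}.
\end{remark}

\section{Injectivity results for CRNs}\label{secCRN}

Consider a CRN $\cR$ with $n$ species and $m$ reactions, each reversible or
irreversible. The columns of $\Gamma_l,\Gamma_r\in\R^{n\times m}$ list the
nonnegative coefficients on the left and right of the reactions. The
\emph{stoichiometric matrix} is $\Gamma=\Gamma_r-\Gamma_l$, assumed nonzero as
in \cite{BP}. The network and its \emph{fully open extension} are described by
\[
\dot x=\Gamma v(x)\qquad\text{and}\qquad\dot x=\Gamma v(x)+c-q(x),
\]
where $c\geq0$ and $q\geq0$ is an outflow. Points $x,y$ are \emph{compatible},
or on the same stoichiometry class, if $y-x\in\im\Gamma$.

\subsection{Kinetics, concordance and accordance}

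\begin{defn}[Rate pattern]
The \emph{rate pattern} $\cV\subseteq\R^{m\times n}$ of $\cR$ is the following
matrix-pattern. If reaction $j$ is irreversible, $V_{ji}$ is positive when
species $i$ occurs on its left, and zero otherwise. If reaction $j$ is
reversible, $V_{ji}$ is positive, negative, arbitrary or zero according as
species $i$ occurs on the left only, the right only, both sides or neither.
\end{defn}

\begin{defn}[Concordance, accordance]
$\cR$ is \emph{concordant} if $\cV$ is $\Gamma$-nonsingular, and
\emph{discordant} otherwise. It is \emph{accordant} if $-\Gamma V$ is a
$P_0$-matrix for every $V\in\cV$.
\end{defn}

These are the definitions of \cite{BP}. Concordance was introduced, in an
equivalent form using sign vectors, by Shinar and Feinberg \cite{SF}.

\begin{defn}[Admissible kinetics]
We call $v\colon U\to\R^m$ \emph{admissible} if it is continuous, and
differentiable on $\Rp$ with $\der v\in\cV$ there.
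\end{defn}

This includes the three classes of \cite{BP}: \emph{positive general kinetics}
($C^1$ on $U=\Rp$), \emph{weak general kinetics} (in addition, continuous on
$U=\Rnn$) and \emph{general kinetics} ($C^1$ on $U=\Rnn$). Those classes also
carry conditions on the signs of the rates themselves, which we shall not need
to assume.

\begin{remark}[The irreversible form]\label{split}
Splitting each reversible reaction into two opposite reactions gives matrices
$\overline\Gamma,\overline\Gamma_l$ and the rate pattern
$\cQ(\overline\Gamma_l^{\,t})$. Clearly $\im\overline\Gamma=\im\Gamma$. Every
real number is a difference of two positive numbers, so the rows allowed for a
reversible reaction are exactly the differences of the rows allowed for its two
directions. The set of products $\Gamma V$ is therefore unchanged by splitting,
and so are concordance and accordance.
\end{remark}

\begin{defn}[Power-law general kinetics, positive equilibria]
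A \emph{power-law general kinetics} is a power law for the irreversible form
whose exponent matrix lies in $\cQ(\overline\Gamma_l^{\,t})$ and has all
nonzero entries at least $1$. We say that $\cR$ \emph{admits positive
equilibria} if $\overline\Gamma a=0$ for some $a\gg0$.
\end{defn}

\subsection{Injectivity and multistationarity with general kinetics}

\begin{thm}\label{main}
Let $\cR$ be a CRN.
\begin{enumerate}
\item[\textup{(a)}] If $\cR$ is concordant and $v$ is admissible, then
$\Gamma v(x)\neq\Gamma v(y)$ for all distinct compatible $x,y\in U$ which share
no facet. If $\cR$ is discordant, then for some power-law general kinetics the
vector field takes the same value at two distinct compatible positive points.
If in addition $\cR$ admits positive equilibria, this value can be taken to be
$0$.
\item[\textup{(b)}] If $\cR$ is accordant, $v$ is admissible and $q$ is an
outflow, then $\Gamma v-q$ is injective on $U$. If $\cR$ is not accordant, then
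for some power-law general kinetics and some $c\gg0$, the fully open extension
with $q(x)=x$ has two distinct positive equilibria.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Injectivity.} In (a), Lemma~\ref{mvt} gives $V\in\cV$ with
$\Gamma v(y)-\Gamma v(x)=\Gamma V(y-x)$, and this is nonzero by concordance. In
(b), Lemma~\ref{mvt} and accordance give the hypothesis of Lemma~\ref{open}.

\emph{Converses.} By Remark~\ref{split} we may assume that all reactions are
irreversible, so that $\cV=\cQ(\Gamma_l^t)$. There are $V\in\cV$ and
$\sigma\neq0$ with
\[
\text{(a)}\quad\sigma\in\im\Gamma,\ \ \Gamma V\sigma=0,
\qquad\qquad
\text{(b)}\quad\Gamma V\sigma=\sigma,
\]
respectively. In (a) this is the definition of discordance. In (b),
Lemma~\ref{P0} gives $V\in\cV$, $D\in\cD_n$ and $\sigma\neq0$ with
$\Gamma V\sigma=D\sigma$, and we replace $V,\sigma$ by $VD^{-1},D\sigma$.

Fix $a\gg0$, choosing it in $\ker\Gamma$ if possible, and scale $\sigma$ down
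so that $a+V\sigma\gg0$. For all large $T$, Lemma~\ref{interp} gives a
power-law general kinetics $v$ such that, at the positive points $x=T\one$ and
$y=x+\sigma$,
\[
\Gamma v(x)=\Gamma a,\qquad\Gamma v(y)=\Gamma a+\Gamma V\sigma.
\]
In (a), the points are compatible and both values equal $\Gamma a$, which is
$0$ if $\cR$ admits positive equilibria. In (b), both points are zeros of
$u\mapsto\Gamma v(u)+c-u$, where $c=T\one-\Gamma a$, and $c\gg0$ for large $T$.
\end{proof}

\begin{remark}[Comparison with the original statement]
In \cite{BP}, the first conclusion of (a) is called IC1 when $x,y\gg0$, IC1$'$
when $x\gg0$ and $y\geq0$, and IC1$''$ when $x,y\geq0$ share no facet. The
claims IC2, IC2$'$ and IC2$''$ say that $\Gamma v-q$ separates distinct points
with, respectively, $x,y\gg0$; $x\gg0$ and $y\geq0$; and $x,y\geq0$. Theorem~3
of \cite{BP} asserts the unprimed claims for positive general kinetics, the
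primed claims for weak general kinetics, and the doubly primed claims for
general kinetics. It also asserts the converses, with $q$ free to be chosen in
(b).

Theorem~\ref{main} contains all of this and adds two things. First, IC1$''$ and
IC2$''$ already hold for weak general kinetics, so they cover exponents between
$0$ and $1$. Second, the outflow in (b) can be taken to be $q(x)=x$, as in a
stirred tank reactor.
\end{remark}

\begin{remark}[Results related to Theorem~\ref{main}]
Parts of (a) have other elementary proofs. Shinar and Feinberg
\cite[Theorem~4.11]{SF} show that their form of concordance is equivalent to a
version of IC1$'$ for all weakly monotonic kinetics. On the positive orthant,
the equivalence of injectivity for monotone rates, injectivity for power laws,
and nonsingularity is in \cite[Theorem~10.1]{WF} and
\cite[Proposition~3.9]{FMR}. These statements concern injectivity alone. They
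do not include IC1$''$, IC2$''$, or the construction of two equilibria with
exponents at least $1$.
\end{remark}

\subsection{Injectivity with fixed power-law or mass action kinetics}

We now take the irreversible form of the network and fix the exponents $M$.
Mass action is the case $M=\Gamma_l^t$. The argument applies to arbitrary real
matrices.

\begin{thm}\label{fixed}
Let $\Gamma\in\R^{n\times m}$ have rank $r\geq1$, let $M\in\R^{m\times n}$, and
write $f_E(x)=\Gamma Ex^M$ for $E\in\cD_m$. Let $U=\Rnn$ if $M\geq0$, and
$U=\Rp$ otherwise. For $|\alpha|=|\beta|\geq1$ put
$p_{\alpha\beta}=\Gamma[\alpha|\beta]\,(-M)[\beta|\alpha]$.
\begin{enumerate}
\item[\textup{(a)}] The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] the $p_{\alpha\beta}$ with $|\alpha|=r$ are not all zero,
and the nonzero ones have the same sign;
\item[\textup{(ii)}] $\cQ'(M)$ is $\Gamma$-nonsingular;
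\item[\textup{(iii)}] $f_E(x)\neq f_E(y)$ for all $E$ and all distinct
compatible $x,y\gg0$.
\end{enumerate}
When $M\geq0$, they are also equivalent to:
\begin{enumerate}
\item[\textup{(iv)}] $f_E(x)\neq f_E(y)$ for all $E$ and all distinct
compatible $x,y\geq0$ with $x^M+y^M\gg0$.
\end{enumerate}
\item[\textup{(b)}] If all $p_{\alpha\beta}\geq0$, then $f_E-q$ is injective on
$U$ for every $E$ and every outflow $q$.
\item[\textup{(c)}] If some $p_{\alpha\beta}<0$, then $f_E(x)-Dx$ is not
injective on $\Rp$ for some $E$ and some $D\in\cD_n$.
\item[\textup{(d)}] Suppose $\det(D_0-\Gamma D_1M)<0$ and
$\Gamma D_1\one\leq D_0\one$ for some $D_0\in\cD_n$ and $D_1\in\cD_m$. Then
$f_E(x)+c-Dx$ has two distinct positive zeros for some $E$, $D\in\cD_n$ and
$c\gg0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $V=D_1MD_2\in\cQ'(M)$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
(-\Gamma V)[\alpha]=\sum_{|\beta|=|\alpha|}
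p_{\alpha\beta}\,D_1[\beta]\,D_2[\alpha].
\end{equation}
This is multiaffine in the diagonal entries of $D_1$ and $D_2$, and distinct
pairs $(\alpha,\beta)$ give distinct monomials.

(a) Since $\Gamma V$ maps $\R^n$ into $\im\Gamma$, its characteristic
polynomial is $t^{n-r}$ times that of its restriction to $\im\Gamma$. Comparing
coefficients of $t^{n-r}$ gives
$(-1)^r\det_\Gamma(\Gamma V)=\sum_{|\alpha|=r}(-\Gamma V)[\alpha]$. Thus (i)
and (ii) are equivalent by (\ref{CB}) and Lemma~\ref{multi}. Multiplying
(\ref{secant}) by $\Gamma$, we see from Lemma~\ref{semi}(i) that (ii) implies
(iii) and (iv), and from Lemma~\ref{semi}(ii) that (iii) implies (ii). Clearly
(iv) implies (iii).

(b) By (\ref{CB}), $-\Gamma V$ is a $P_0$-matrix for all $V\in\cQ'(M)$. Apply
Lemmas~\ref{semi}(i) and~\ref{open}.

(c) By (\ref{CB}) and Lemma~\ref{multi}, $-\Gamma V$ has a negative principal
minor for some $V\in\cQ'(M)$. Lemma~\ref{P0} gives $D\in\cD_n$ and
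$\sigma\neq0$ with $\Gamma V\sigma=D\sigma$. Lemma~\ref{semi}(ii) then gives
$E$ and distinct $x,y\gg0$ with $f_E(y)-f_E(x)=D(y-x)$.

(d) Put $V=D_1M$. The determinant of $D_0+tI-\Gamma V$ is negative at $t=0$ and
positive for large $t$, so it vanishes at some $t>0$. With $D=D_0+tI$, choose
$\sigma\neq0$ such that $\Gamma V\sigma=D\sigma$, and construct $E,x,y$ as in
(c), with $D_2=I$. Both points are zeros of $u\mapsto f_E(u)+c-Du$, where
$c=Dx-f_E(x)$. As $\sigma$ is scaled towards $0$, $c$ tends to
$D\one-\Gamma D_1\one\geq t\one$. So $c\gg0$ for small $\sigma$.
\end{proof}

\begin{remark}[Results related to Theorem~\ref{fixed}]
This is \cite[Theorems~2 and~5]{BP}; the matrix called $M$ in the latter is our
$M^t$. There, (a)(i) is called $M$-concordance and (a)(iv) is called IC1a,
while the hypotheses of (b) and (d) are $M$-accordance and strong
incompatibility. Parts (a) and (d) originate with Craciun and Feinberg
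\cite{CF}; see also \cite{FW,WF}. Our proof of (a) is in substance that of
\cite{MFR,FMR}, and we claim no novelty for it. Part (b) is obtained without
the Gale--Nikaido theorem, and on the whole closed orthant for every $M\geq0$.
\end{remark}

\begin{remark}[Concordance and accordance in terms of minors]
A rate pattern is the union of the semiclasses of its members. Hence, by the
proof above, $\cR$ is concordant exactly when (a)(i) holds for every
$M\in\cV$; the common sign is then independent of $M$, as $\cV$ is connected.
Likewise, $\cR$ is accordant exactly when all $p_{\alpha\beta}\geq0$ for every
$M\in\cV$. This recovers the tests by minors given in \cite{BP}.
\end{remark}

\section{Examples}\label{secex}

\begin{example}[Two equilibria from one singular matrix]
The network $A+B\rightleftharpoons C$, $2A+B\rightleftharpoons D$ is discordant
\cite[Example~4]{BP}. List each forward reaction before its reverse, and take
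\[
\overline\Gamma=\left(\begin{array}{rrrr}
-1&1&-2&2\\-1&1&-1&1\\1&-1&0&0\\0&0&1&-1\end{array}\right),\quad
V=\left(\begin{array}{rrrr}
6&3&0&0\\0&0&1&0\\2&4&0&0\\0&0&0&1\end{array}\right),\quad
\sigma=\left(\begin{array}{r}1\\-1\\3\\-2\end{array}\right).
\]
Then $\sigma=\overline\Gamma(3,0,0,2)^t$, and both $V\sigma=(3,3,-2,-2)^t$ and
$a=(3,3,4,4)^t$ lie in $\ker\overline\Gamma$. Formula (\ref{formula})
interpolates at any $x$ with $x,x+\sigma\gg0$. Here $x=(1,2,3,4)^t$ is already
large enough, and gives
\[
v(u)=\big(\tfrac32u_1^2u_2,\ u_3,\ u_1u_2^2,\ u_4\big)^t.
\]
The compatible points $(1,2,3,4)^t$ and $(2,1,6,2)^t$ are both equilibria.
\end{example}

\begin{example}[The two boundary conditions differ]
For $A+B\to B$, $2A+B\to2A$ with mass action kinetics, we have $\Gamma=-I$ and
$x^M=(x_1x_2,\ x_1^2x_2)^t$. As $\det M\neq0$, the conditions of
Theorem~\ref{fixed}(a) hold. Yet $(1,0)^t$ and $(0,1)^t$ are compatible
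equilibria which share no facet. So IC1a cannot be replaced by IC1$''$ in
Theorem~\ref{fixed}. The informal summary for mass action in
\cite[Section~6]{BP} should accordingly be read with IC1a, as in Theorem~5 of
that paper.
\end{example}

\section{Concluding remarks}\label{secconc}

The proof of Theorem~\ref{main} uses the mean and intermediate value theorems,
the expansion of $\det(A+D)$, and the identity (\ref{key}). It differs from the
proof in \cite{BP} at four points.
\begin{enumerate}
\item \textbf{The boundary.} Invariance of domain is not needed, because the
scalar mean value theorem asks only for continuity at the endpoints.
\item \textbf{The fully open system.} Lemma~\ref{open} replaces the
Gale--Nikaido theorem, and treats the three classes of kinetics at once.
\item \textbf{The converses.} The original argument converts singularity into a
condition on minors and applies the fixed-exponent theorem to obtain
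noninjectivity. It then constructs equilibria separately in each setting, and
rescales the exponents. Here one application of (\ref{formula}) gives all these
conclusions.
\item \textbf{Reversible reactions.} No comparison of compound matrices is
needed, since splitting a reaction preserves the set of Jacobian matrices.
\end{enumerate}

The argument also shows why (Q2) is harder for fixed exponents. In
Lemma~\ref{interp} the rate vector $a$ is free, so it can be placed in
$\ker\Gamma$, and the exponents absorb the logarithmic means. In
Lemma~\ref{semi}(ii) the exponents cannot move, so $a$ is determined by $D_1$
and $V\sigma$ and need not lie in $\ker\Gamma$.

\begin{thebibliography}{99}

\bibitem{BDB} M.~Banaji, P.~Donnell and S.~Baigent, \emph{$P$ matrix
properties, injectivity, and stability in chemical reaction systems}, SIAM J.
Appl. Math., 67 (2007), pp.~1523--1547.

\bibitem{BP} M.~Banaji and C.~Pantea, \emph{Some results on injectivity and
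multistationarity in chemical reaction networks}, SIAM J. Appl. Dyn. Syst., 15
(2016), pp.~807--869; arXiv:1309.6771.

\bibitem{Coomes} B.~A.~Coomes, \emph{On conditions sufficient for injectivity
of maps}, IMA preprint, 1989.

\bibitem{CF} G.~Craciun and M.~Feinberg, \emph{Multiple equilibria in complex
chemical reaction networks: I. The injectivity property}, SIAM J. Appl. Math.,
65 (2005), pp.~1526--1546.

\bibitem{Feinberg} M.~Feinberg, \emph{Chemical reaction network structure and
the stability of complex isothermal reactors II. Multiple steady states for
networks of deficiency one}, Chem. Eng. Sci., 43 (1988), pp.~1--25.

\bibitem{FMR} E.~Feliu, S.~M\"uller and G.~Regensburger, \emph{Characterizing
injectivity of classes of maps via classes of matrices}, Linear Algebra Appl.,
580 (2019), pp.~236--261; arXiv:1901.11272.

\bibitem{FW} E.~Feliu and C.~Wiuf, \emph{Preclusion of switch behavior in
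networks with mass-action kinetics}, Appl. Math. Comput., 219 (2012),
pp.~1449--1467.

\bibitem{GN} D.~Gale and H.~Nikaido, \emph{The Jacobian matrix and global
univalence of mappings}, Math. Ann., 159 (1965), pp.~81--93.

\bibitem{Gouze} J.-L.~Gouz\'e, \emph{Positive and negative circuits in
dynamical systems}, J. Biol. Syst., 6 (1998), pp.~11--15.

\bibitem{HJ} F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch.
Ration. Mech. Anal., 47 (1972), pp.~81--116.

\bibitem{MR} J.~J.~Mor\'e and W.~C.~Rheinboldt, \emph{On $P$- and $S$-functions
and related classes of $n$-dimensional nonlinear mappings}, Linear Algebra
Appl., 6 (1973), pp.~45--68.

\bibitem{MFR} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu and
A.~Dickenstein, \emph{Sign conditions for injectivity of generalized polynomial
maps with applications to chemical reaction networks and real algebraic
geometry}, Found. Comput. Math., 16 (2016), pp.~69--97; arXiv:1311.5493.

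\bibitem{SW} I.~W.~Sandberg and A.~N.~Willson, Jr., \emph{Some theorems on
properties of DC equations of nonlinear networks}, Bell Syst. Tech. J., 48
(1969), pp.~1--34.

\bibitem{SF} G.~Shinar and M.~Feinberg, \emph{Concordant chemical reaction
networks}, Math. Biosci., 240 (2012), pp.~92--113; arXiv:1109.2923.

\bibitem{SV} A.~Stevens and N.~Vassena, \emph{Mathematical modeling and
analysis of the Notch-Delta pathway}, arXiv:2604.05888, 2026.

\bibitem{VS} N.~Vassena and P.~F.~Stadler, \emph{Unstable cores are the source
of instability in chemical reaction networks}, Proc. R. Soc. A, 480 (2024);
arXiv:2308.11486.

\bibitem{WF} C.~Wiuf and E.~Feliu, \emph{Power-law kinetics and determinant
criteria for the preclusion of multistationarity in networks of interacting
species}, SIAM J. Appl. Dyn. Syst., 12 (2013), pp.~1685--1721.

\end{thebibliography}

\end{document}
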